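\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ho}{\mathrm{H}^o}
\newcommand{\Wh}{\hat{\mathrm{W}}}
\newcommand{\So}{\mathsf{S}^o}
\newcommand{\Bo}{\mathscr{B}_{o,\mathrm{G}}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\cone}{\mathscr{L}_\rho}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\gp}{\mathcal{G}}
\newcommand{\mm}{\mathtt{m}}
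\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Counting quadratic forms without flows]{Counting quadratic forms under Anosov subgroups without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho:\Gamma\to\mathrm{PSL}_d(\K)$ be Zariski dense and Borel-Anosov, with $\K=\R$ or $\C$, and let $o$ be an indefinite form which is non degenerate, of constant signature, along the limit flags of $\rho$. Carvajales proved a purely exponential asymptotic for the number of $\gamma\in\Gamma$ whose $(p,q)$-Cartan projection lies below a given level of a linear functional. We give a short proof of this theorem. It uses no flow, symbolic coding, mixing or H\"older regularity, and it quotes no counting or equidistribution result. We show that $\partial\Gamma\times\R$ carries a single invariant Radon measure up to scaling, and we obtain the asymptotic from this fact and a partition of unity.
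\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a vector space $V$ of dimension $d\geq3$ over $\K=\R$ or $\C$, and a symmetric or Hermitian form $o=\langle\cdot,\cdot\rangle$ on $V$ of signature $(p,q)$, with $p,q>0$ and $p+q=d$. Put $\G:=\mathrm{PSL}(V)$, viewed as a real algebraic group, and let $\Ho<\G$ be the image of the group of isometries of $o$ of determinant one. The symmetric space of $\Ho$ is a totally geodesic subspace $\So$ of the symmetric space of $\G$. In \cite{Car}, Carvajales defines a vector valued distance $b^o(g)$ between $\So$ and $g\cdot\So$, and counts the elements of an Anosov subgroup according to this distance. The purpose of this paper is to give an elementary proof of his main theorem.

\subsection{Main result}

Fix an \emph{$o$-orthonormal} basis of $V$, that is, an orthogonal basis whose vectors satisfy $\langle e,e\rangle=\pm1$. Fix also an order on its positive vectors and an order on its negative vectors. Let $\Lb$ be the space of real traceless diagonal matrices, and $\Lb^+$ be the cone of those whose entries are non increasing for each of the two orders. Let $\Wh<\G$ be the image of the group of monomial matrices of determinant one whose non zero entries have modulus one. On the set
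\[
\Bo:=\Ho\,\Wh\exp(\Lb^+)\,\Ho
\]
the \emph{$(p,q)$-Cartan projection} $b^o$ is defined as the $\Lb^+$-coordinate. A numbering of the whole basis determines a Weyl chamber $\La^+\subset\Lb$ of $\G$, which is called \emph{$\Lb^+$-compatible} if it is contained in $\Lb^+$.

Let $\Gamma$ be a non elementary word hyperbolic group and $\rho:\Gamma\to\G$ be a Borel-Anosov ($\Delta$-Anosov) representation. We write $\xi=(\xi^1,\dots,\xi^d)$ for its limit map, $\cone\subset\La^+$ for its asymptotic cone and $\lambda$ for the Jordan projection (see Subsection \ref{ss:anosov}).

\begin{mainthm}[Carvajales {\cite[Theorem B]{Car}}]\label{thm:A}
Assume that $\rho$ is Zariski dense and that, for each $j$, the restriction of $o$ to $\xi^j(x)$ is non degenerate with a signature that does not depend on $x\in\partial\Gamma$. Then there is a $\Lb^+$-compatible Weyl chamber $\La^+$ with the following property. For each $\varphi$ in the interior of the dual cone $\cone^*$ there are $h>0$ and $\mm>0$ such that
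\[
\lim_{t\to\infty}\mm e^{-ht}\,\#\{\gamma\in\Gamma:\ \rho\gamma\in\Bo,\ \varphi(b^o(\rho\gamma))\leq t\}=1 .
\]
The number $h$ is the $\varphi$-entropy of $\rho$, that is, the exponential growth rate of the number of conjugacy classes $[\gamma]$ with $\varphi(\lambda(\rho\gamma))\leq t$.
\end{mainthm}

We deduce it from a statement about hyperbolic groups, which we prove in full. Write $X:=\partial\Gamma$ and $\Gb:=\Gamma\cup X$.

\begin{defn}
A \emph{regular length} is a function $\ell:\Gamma\to\R$ such that $\ell(1)=0$, $\ell(\gamma)\to+\infty$ as $\gamma\to\infty$, and the Gromov product
\[
\gp(\alpha,\beta):=\ell(\alpha^{-1})+\ell(\beta)-\ell(\alpha^{-1}\beta)
\]
extends to a continuous real function on $\mathcal D:=(\Gb\times\Gb)\setminus\{(x,x):x\in X\}$. It is \emph{non arithmetic} if its \emph{periods} $\per(\gamma):=\lim_n\ell(\gamma^n)/n$ generate a dense subgroup of $\R$.
\end{defn}

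\begin{mainthm}[Subsection \ref{ss:proofB}]\label{thm:B}
Let $\ell$ be a non arithmetic regular length. There are $h,\mm>0$ and probability measures $\bar\mu,\mu$ on $X$, of full support, such that
\[
\mm e^{-ht}\sum_{\ell(\gamma)\leq t}\delta_{\gamma^{-1}}\otimes\delta_\gamma\longrightarrow\bar\mu\otimes\mu
\]
weakly on $\Gb\times\Gb$ as $t\to\infty$.
\end{mainthm}

\subsection{Method and outline of the proof}

Normalized exterior powers of $\rho\gamma$ accumulate only on operators of rank one. A computation with these operators shows that $\varphi(b^o(\rho\gamma))$ agrees, outside a finite set, with a regular length $\ell$.

A regular length defines an action of $\Gamma$ on $\Gb\times\R$ having the graph of $\ell$ as an orbit. Push the counting measure of this graph down by $t$ and normalize it. Its accumulation points as $t\to\infty$ are invariant measures on $X\times\R$. Three observations then give Theorem \ref{thm:B}.
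\begin{enumerate}
\item The action on $X\times\R$ is minimal. Therefore every invariant measure gives comparable masses to all the shadows of a given depth, and any two invariant measures have comparable projections to $X$.
\item This comparison forces the difference of two invariant measures to have a sign. So the invariant measure is unique up to scaling, and it has the form $\mu\otimes e^{hs}ds$.
\item Integrating a partition of unity against $\mu$ gives an exact identity
\[
\sum_{\gamma\in\Gamma}\Psi(\gamma^{-1},\ell(\gamma)-t)=e^{ht}\qquad(t\geq0)
\]
for one compactly supported continuous function $\Psi$. Uniqueness carries the asymptotic from $\Psi$ to every test function.
\end{enumerate}

Besides measure theory and basic facts on hyperbolic groups, we use two published results: the existence of the limit map, and Benoist's theorem on the group generated by Jordan projections. Both are also used in \cite{Car}, and both are stated in Section \ref{s:reminders}.

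\subsection{Final remarks}

\subsubsection{\textbf{Relation with earlier proofs}}
The proof in \cite{Car} starts from Quint's Patterson--Sullivan measures \cite{Qui} and from Sambarino's equidistribution theorem for fixed points \cite{Sam1}. The latter rests on a H\"older reparametrization of the geodesic flow, the metric Anosov property \cite{BCLS}, a Markov coding \cite{Pol} and thermodynamic formalism. Benoist's estimates for products of loxodromic elements and Roblin's method \cite{Rob} then convert periods into displacements, and torsion elements need a separate argument. None of these steps appears below.

Results close to Theorem \ref{thm:B} are known, and what we contribute is the proof. Cantrell \cite{Can} counts for strongly hyperbolic metrics through the Cannon coding, the Mineyev flow and a Tauberian theorem. Sambarino \cite{Sam2} develops the flow and its coding for general Anosov groups. Blayac--Canary--Zhu--Zimmer \cite{BCZZ} avoid codings: they obtain equidistribution of fixed points from Patterson--Sullivan theory, the Hopf--Tsuji--Sullivan dichotomy and mixing. Edwards--Lee--Oh \cite{ELO} count Cartan projections using local mixing, and they describe related work of Canary--Zhang--Zhu--Zimmer based on a finite Bowen--Margulis--Sullivan measure. Regular lengths are modelled on the strongly hyperbolic metrics of Nica--\v{S}pakula \cite{NS} and on the GPS systems of \cite{BCZZ}. The properness in Lemma \ref{lem:proper} is a variant of a standard property of the flow spaces of \cite{Sam1,BCZZ}.

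\subsubsection{\textbf{Horospherical invariant measures}}
Theorem \ref{thm:unique} is a form of unique ergodicity of the horospherical foliation, which goes back to Furstenberg \cite{Fur}, Burger \cite{Bur} and Roblin \cite{Rob}. Choi--Kim \cite{CK} classify such measures without using flows, in a much more general higher rank setting. Our argument is specific to the cocompact case with one real parameter. It combines minimality, known in negative curvature from the work of Dal'bo \cite{Dal}, with the idea behind Sullivan's shadow lemma \cite{Sul}.

\subsubsection{\textbf{Renewal theory}}
Feller proves the renewal theorem by classifying limits of translates of a measure and then finding the constant from one exact identity \cite[Chapter XI]{Fel}. We follow the same scheme. A similar one underlies Mirzakhani's count of simple closed geodesics \cite{Mir}. Renewal theory was applied to orbit counting, by means of symbolic dynamics, by Lalley \cite{Lal}.

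\subsection*{Plan of the paper}
Section \ref{s:reminders} collects the facts we quote. Section \ref{s:linear} contains the linear algebra. Sections \ref{s:measures} and \ref{s:counting} prove Theorem \ref{thm:B} and can be read without Section \ref{s:linear}. Theorem \ref{thm:A} is obtained in Subsection \ref{ss:proofA}.

\section{Reminders}\label{s:reminders}

\subsection{Hyperbolic groups}\label{ss:hyp}

We fix a finite symmetric generating set of $\Gamma$, with word length $|\cdot|$, and a distance $\dist$ defining the topology of the compact space $\Gb$. The following facts are classical \cite{GdlH,Tuk}.
\begin{itemize}
\item[(H1)] The group $\Gamma$ has exponential growth and acts on $\Gb$ by homeomorphisms. The set $X$ is infinite and the action on it is minimal. If $g$ has infinite order, the limits $g_\pm:=\lim_n g^{\pm n}$ are distinct points of $X$ fixed by $g$.
\item[(H2)] For each $\varepsilon>0$ one has $\dist(\gamma z,\gamma)\to0$ as $\gamma\to\infty$, uniformly over the $z\in\Gb$ with $\dist(\gamma^{-1},z)\geq\varepsilon$. In particular $\dist(\gamma g,\gamma)\to0$ for each fixed $g\in\Gamma$.
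\item[(H3)] Every $x\in X$ is the endpoint of a geodesic ray $(\gamma_n)_{n\geq0}$ with $\gamma_0=1$. There is $\delta>0$ such that $\dist(\gamma_n^{-1},\gamma_n^{-1}x)\geq\delta$ for all such rays and all $n$.
\end{itemize}
We fix such a $\delta$, small enough that $X$ has diameter larger than $2\delta$.

\subsection{Anosov representations}\label{ss:anosov}

Endow $V$ with the inner product for which the fixed basis is orthonormal, and write $\|\cdot\|$ for the operator norms it induces on exterior powers. For $g\in\mathrm{SL}(V)$ there are bases $(f_i)$ and $(f_i')$, orthonormal for this inner product, such that
\begin{equation}\label{eq:svd}
gf_i=e^{a_i(g)}f_i',\qquad a_1(g)\geq\dots\geq a_d(g).
\end{equation}
The vector $a(g)=(a_i(g))_i$ is the \emph{Cartan projection} of $g$. The \emph{Jordan projection} $\lambda(g)=\lim_n a(g^n)/n$ lists the logarithms of the moduli of the eigenvalues of $g$ in non increasing order. If the $a_i(g)$ are distinct, put $U^j(g):=\mathrm{span}(f_1',\dots,f_j')$. Then $U^{d-j}(g^{-1})=\mathrm{span}(f_{j+1},\dots,f_d)$.

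These objects depend only on the class of $g$ in $\G$. We often identify an element of $\G$ with one of its lifts, which differ by scalars of modulus one. Once the basis is numbered, we regard $a(g)$ and $\lambda(g)$ as diagonal matrices in the corresponding chamber $\La^+$.

The representation $\rho$ is \emph{Borel-Anosov} if all the gaps $a_j(\rho\gamma)-a_{j+1}(\rho\gamma)$ are at least $C^{-1}|\gamma|-C$, for some $C>0$. The cone $\cone$ is the set of limits of sequences $a(\rho\gamma_n)/t_n$ with $t_n\to\infty$. The interior of $\cone^*$ consists of the functionals that are positive on $\cone\setminus\{0\}$.

\begin{thm}[{\cite[Theorem 5.3]{GGKW}, \cite{BPS}}]\label{thm:limit}
A Borel-Anosov representation $\rho$ has a continuous equivariant map $\xi$ from $X$ to the space of full flags of $V$ such that $\xi^j(x)\cap\xi^{d-j}(y)=\{0\}$ whenever $x\neq y$, and $U^j(\rho\gamma_n)\to\xi^j(x)$ whenever $\gamma_n\to x$.
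\end{thm}

\begin{thm}[Benoist \cite{Ben}]\label{thm:benoist}
The Jordan projections of the elements of a Zariski dense subgroup of $\G$ generate a dense subgroup of $\Lb$.
\end{thm}

\section{The $(p,q)$-Cartan projection as a regular length}\label{s:linear}

In this section $\rho$ and $o$ are as in Theorem \ref{thm:A}. The symbols $\perp$ and $*$ denote orthogonals and adjoints with respect to $o$, which we take to be linear in the first variable.

We first recall why $b^o$ is well defined. Let $g=\eta\hat w\exp(Y)\eta'$ with $\eta,\eta'\in\Ho$, $\hat w\in\Wh$ and $Y\in\Lb^+$. Then $\eta'g^*g\eta'^{-1}$ is diagonal with entries $\pm e^{2Y_i}$. For $r\in\R$, consider the signature of $o$ on the sum of the eigenspaces of $g^*g$ for $\pm e^{2r}$. It gives the numbers of positive and of negative basis vectors on which $Y$ has the entry $r$, and these numbers determine $Y\in\Lb^+$.

\subsection{The Weyl chamber}

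For $0\leq j\leq d$ let $q_j$ be the number of negative squares of $o$ on the $j$-dimensional non degenerate space $\xi^{d-j}(x)^\perp$, where $\xi^0:=\{0\}$. By hypothesis it does not depend on $x$. These spaces are nested, so $q_j-q_{j-1}\in\{0,1\}$, and exactly $q$ of the signs
\[
\epsilon_j:=(-1)^{q_j-q_{j-1}}\qquad(1\leq j\leq d)
\]
are negative. There is a unique numbering $e_1,\dots,e_d$ of the basis that respects the two given orders and satisfies $\langle e_j,e_j\rangle=\epsilon_j$. We let
\[
\La^+:=\{\diag(Y_1,\dots,Y_d)\in\Lb:\ Y_1\geq\dots\geq Y_d\}\subset\Lb^+ .
\]

\subsection{Limits of rank one}

Fix $1\leq j\leq d-1$. The formula
\[
\langle v_1\wedge\dots\wedge v_j,v_1'\wedge\dots\wedge v_j'\rangle:=\det(\langle v_i,v_k'\rangle)_{i,k}
\]
defines a non degenerate form on $\Lambda^jV$, for which $(\Lambda^jg)^*=\Lambda^j(g^*)$. For $x\in X$ choose vectors $u_j(x)$ and $u_j'(x)$ spanning the lines $\Lambda^j\xi^j(x)$ and $\Lambda^j(\xi^{d-j}(x)^\perp)$. They are not isotropic, so we can scale them to get
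\begin{equation}\label{eq:signs}
|\langle u_j(x),u_j(x)\rangle|=1,\qquad\langle u_j'(x),u_j'(x)\rangle=\epsilon_1\cdots\epsilon_j .
\end{equation}
If $x\neq y$, the pairing between $\xi^j(x)$ and $\xi^{d-j}(y)^\perp$ is non degenerate by transversality. Hence $\langle u_j(x),u_j'(y)\rangle\neq0$.

For an endomorphism $A$ of $\Lambda^jV$, let $|A|_o$ be the square root of the spectral radius of $A^*A$. This is a continuous function of $A$, it satisfies $|\zeta A|_o=|\zeta|\,|A|_o$ for scalars $\zeta$, and it is positive when $A$ is invertible. For an operator of rank one,
\begin{equation}\label{eq:rankone}
A=\langle\cdot,v'\rangle v\quad\Longrightarrow\quad A^*A=\langle v,v\rangle\langle\cdot,v'\rangle v'\ \text{ and }\ |A|_o^2=|\langle v,v\rangle\langle v',v'\rangle| .
\end{equation}

\begin{lem}\label{lem:rankone}
Suppose that $\gamma_n\to x\in X$ and $\gamma_n^{-1}\to y\in X$. Every accumulation point of $\Lambda^j\rho\gamma_n/\|\Lambda^j\rho\gamma_n\|$ is a non zero multiple of $\langle\cdot,u_j'(y)\rangle u_j(x)$.
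\end{lem}

\begin{proof}
Pass to a subsequence along which the bases in \eqref{eq:svd} converge, and call the limits $(f_i)$ and $(f_i')$. Since the gaps tend to infinity, the limit operator sends $f_1\wedge\dots\wedge f_j$ to $f_1'\wedge\dots\wedge f_j'$ and kills the other products $f_{i_1}\wedge\dots\wedge f_{i_j}$. By Theorem \ref{thm:limit} its image is spanned by $u_j(x)$, and $f_{j+1},\dots,f_d$ span $\xi^{d-j}(y)$. Each killed product thus has a factor in $\xi^{d-j}(y)$, so it is orthogonal to $u_j'(y)$. The kernel is therefore the hyperplane $u_j'(y)^\perp$.
\end{proof}

\begin{prop}\label{prop:bo}
For all but finitely many $\gamma\in\Gamma$, the element $g=\rho\gamma$ belongs to $\Bo$ and $b^o(g)=\frac12\lambda(g^*g)$.
\end{prop}

\begin{proof}
By compactness, it is enough to prove this for the large terms of a sequence as in Lemma \ref{lem:rankone} along which all the normalized exterior powers converge. By \eqref{eq:rankone}, the normalized operators $\Lambda^j(g^*g)$ converge to an operator of rank one for which $u_j'(y)$ is an eigenvector with non zero eigenvalue. So for large terms $\Lambda^j(g^*g)$ has a simple eigenvalue that strictly dominates the others in modulus, and its eigenline tends to the line of $u_j'(y)$.

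As this holds for every $j$, the eigenvalues of $g^*g$ satisfy $|z_1|>\dots>|z_d|$. They are real, because the spectrum of the self-adjoint operator $g^*g$ is stable under complex conjugation. Eigenvectors $v_1,\dots,v_d$ are then pairwise orthogonal, and we can take them to be $o$-orthonormal. The line of $v_1\wedge\dots\wedge v_j$ is close to that of $u_j'(y)$, so \eqref{eq:signs} gives
\[
\langle v_1,v_1\rangle\cdots\langle v_j,v_j\rangle=\epsilon_1\cdots\epsilon_j
\]
for $j<d$. For $j=d$ both sides equal $(-1)^q$. Hence $\langle v_j,v_j\rangle=\epsilon_j$ for all $j$, and the map $\eta':v_j\mapsto e_j$ is an isometry. After multiplying $v_1$ by a scalar of modulus one, we have $\det\eta'=1$.

Put $Y:=\frac12\lambda(g^*g)\in\La^+\subset\Lb^+$. The map $g\eta'^{-1}\exp(-Y)$ sends $e_j$ to $|z_j|^{-1/2}gv_j$. These vectors form an $o$-orthonormal basis, since $\langle gv_i,gv_j\rangle=z_i\langle v_i,v_j\rangle$. By Sylvester's law of inertia this map is a product $\eta\hat w$ of an isometry and a permutation matrix. Moving a factor $\diag(\zeta,1,\dots,1)$ with $|\zeta|=1$ from $\eta$ to $\hat w$, we make both determinants equal to one. Thus $g=\eta\hat w\exp(Y)\eta'$ is a decomposition of the required form.
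\end{proof}

\subsection{The length}

Fix $\varphi$ in the interior of $\cone^*$ and write $\varphi(Y)=\sum_{j=1}^{d-1}\varphi_j\cdot(Y_1+\dots+Y_j)$. For every $\gamma\in\Gamma$ define
\begin{equation}\label{eq:ell}
\ell(\gamma):=\varphi\big(\tfrac12\lambda((\rho\gamma)^*\rho\gamma)\big)=\sum_{j=1}^{d-1}\varphi_j\log|\Lambda^j\rho\gamma|_o .
\end{equation}

\begin{prop}\label{prop:length}
The function $\ell$ is a non arithmetic regular length, with periods $\per(\gamma)=\varphi(\lambda(\rho\gamma))$.
\end{prop}

\begin{proof}
Let $\mathcal K_j$ be the closure of the set of operators $\Lambda^jg/\|\Lambda^jg\|$, where $g$ runs over all lifts of elements of $\rho(\Gamma)$. By Lemma \ref{lem:rankone} and \eqref{eq:rankone}, the function $|\cdot|_o$ is positive on the compact set $\mathcal K_j$. Since $\log\|\Lambda^jg\|=a_1(g)+\dots+a_j(g)$, we get
\[
\ell(\gamma)=\varphi(a(\rho\gamma))+O(1).
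\]
This gives the periods. They generate a dense subgroup of $\R$ by Theorem \ref{thm:benoist}, because $\varphi\neq0$. It also gives $\ell(\gamma)\to+\infty$, because $a(\rho\gamma)\to\infty$ and $\varphi$ is positive on $\cone\setminus\{0\}$. Clearly $\ell(1)=0$.

It remains to extend the Gromov product. We have $\gp=\sum_j\varphi_j\log Q_j$, where
\[
Q_j(\alpha,\beta):=\frac{|A|_o|B|_o}{|AB|_o}
\]
for any non zero multiples $A$ of $\Lambda^j\rho\alpha^{-1}$ and $B$ of $\Lambda^j\rho\beta$. Let $(\alpha_n,\beta_n)$ tend to a point $(y,x)\in\mathcal D$ outside $\Gamma\times\Gamma$. Along a subsequence, the normalized operators converge to some $A,B\in\mathcal K_j$. By Lemma \ref{lem:rankone}, up to non zero scalars,
\[
A=\begin{cases}\Lambda^j\rho y^{-1}&\text{if }y\in\Gamma,\\ \langle\cdot,u_j'(y)\rangle u_j(y')&\text{if }y\in X,\end{cases}
\qquad
B=\begin{cases}\Lambda^j\rho x&\text{if }x\in\Gamma,\\ \langle\cdot,u_j'(x')\rangle u_j(x)&\text{if }x\in X,\end{cases}
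\]
for some $x',y'\in X$. The product $AB$ is not zero: either one factor is invertible, or $x\neq y$ are in $X$ and $\langle u_j(x),u_j'(y)\rangle\neq0$. Hence $AB/\|AB\|\in\mathcal K_j$ and $|AB|_o>0$. So $Q_j(\alpha_n,\beta_n)$ has a finite positive limit along the subsequence, and by \eqref{eq:rankone} this limit is
\begin{equation}\label{eq:Q}
\begin{cases}
|\langle u_j(x),u_j'(y)\rangle|^{-1}&\text{if }y\in X,\ x\in X,\\
|A|_o\,|\langle Au_j(x),Au_j(x)\rangle|^{-1/2}&\text{if }y\in\Gamma,\ x\in X,\\
|B|_o\,|\langle B^*u_j'(y),B^*u_j'(y)\rangle|^{-1/2}&\text{if }y\in X,\ x\in\Gamma.
\end{cases}
\end{equation}
In each case it depends only on $(y,x)$. Thus $\log Q_j$ has a limit at every point of $\mathcal D$ along the dense subset $\Gamma\times\Gamma$, and so it extends continuously.
\end{proof}

\section{Invariant measures}\label{s:measures}

From here to the end of Subsection \ref{ss:entropy}, $\ell$ is an arbitrary non arithmetic regular length. The goal of this section is Theorem \ref{thm:unique}.

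\subsection{Cocycles}

The function $\bar\ell(\gamma):=\ell(\gamma^{-1})$ is a regular length too, with Gromov product $(y,x)\mapsto\gp(x,y)$ and the same set of periods. Everything we prove for $\ell$ therefore applies to $\bar\ell$. For $g\in\Gamma$ and $z\in\Gb$ put
\begin{equation}\label{eq:c}
c(g,z):=\ell(g)-\gp(g^{-1},z),\qquad\bar c(g,z):=\bar\ell(g)-\gp(z,g^{-1}).
\end{equation}
These functions are continuous in $z$. For $z\in\Gamma$ they equal $\ell(gz)-\ell(z)$ and $\bar\ell(gz)-\bar\ell(z)$. By continuity both satisfy the cocycle relation $c(gg',z)=c(g,g'z)+c(g',z)$, and
\begin{equation}\label{eq:gps}
\bar c(g,y)+c(g,x)=\gp(gy,gx)-\gp(y,x)\qquad\text{for }(y,x)\in\mathcal D .
\end{equation}
Since $\gp$ is bounded on the compact set $\{\dist\geq\varepsilon\}\subset\mathcal D$,
\begin{equation}\label{eq:expand}
c(g,z)=\ell(g)+O_\varepsilon(1)\qquad\text{whenever }\dist(g^{-1},z)\geq\varepsilon .
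\end{equation}
If $g$ has infinite order, this gives $n\,c(g,g_+)=c(g^n,g_+)=\ell(g^n)+O(1)$ for $n\geq0$. So the limit defining $\per(g)$ exists, and $\per(g)=c(g,g_+)>0$. Torsion elements have period zero.

The group $\Gamma$ acts on $\Gb\times\R$ by
\[
g(z,s):=(gz,s+c(g,z)).
\]
This action commutes with the translations $\tau_r(z,s):=(z,s+r)$. It preserves $X\times\R$, and it preserves each of the Radon measures
\[
\omega_t:=\sum_{\gamma\in\Gamma}\delta_{(\gamma,\ell(\gamma)-t)} .
\]
By an \emph{invariant measure} we mean a positive $\Gamma$-invariant Radon measure on $X\times\R$. Measures on $\Gb\times\R$ are given the topology of convergence against compactly supported continuous functions. If $\gamma\in\Gamma$ and $I$ is a bounded interval, then $\omega_t(\{\gamma\}\times I)=0$ for large $t$. Hence any limit of multiples of $\omega_t$, as $t\to\infty$, is an invariant measure.

\subsection{Minimality}

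This is the only place where we use that $\ell$ is non arithmetic.

\begin{lem}\label{lem:minimal}
The action of $\Gamma$ on $X\times\R$ is minimal.
\end{lem}

\begin{proof}
Let $E\subset X\times\R$ be closed, invariant and non empty, and let $g$ have infinite order. We claim that
\begin{equation}\label{eq:claim}
E\supset\{g_+\}\times(r+\per(g)\mathbb Z)\qquad\text{for some }r\in\R .
\end{equation}
Take $(x,s)\in E$ and a ray $(\gamma_n)$ ending at $x$. By (H3) and \eqref{eq:expand},
\[
c(\gamma_n^{-1},x)=-c(\gamma_n,\gamma_n^{-1}x)=-\ell(\gamma_n)+O(1).
\]
So $E$ contains points $(x_n,s_n)$ with $s_n\to-\infty$. After extracting a subsequence and applying a fixed element of $\Gamma$, we may assume that $x_n$ converges to a point other than $g_-$. Then $\dist(g^{-k},x_n)$ is bounded below for large $n$ and all $k\geq0$, so $c(g^k,x_n)=k\per(g)+O(1)$. Choose $k_n\to\infty$ such that $s_n+k_n\per(g)$ stays bounded. By (H2), the points $g^{k_n}(x_n,s_n)$ accumulate at some $(g_+,r)\in E$. Applying the powers of $g$ to this point gives \eqref{eq:claim}.

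In particular, every such $E$ meets the compact set $\{g_+\}\times[0,\per(g)]$. By Zorn's lemma there is a minimal one, say $E_0$. For every $g$ of infinite order, \eqref{eq:claim} shows that the minimal sets $E_0$ and $\tau_{\per(g)}E_0$ meet, so they are equal. The periods generate a dense subgroup and $E_0$ is closed, hence $E_0$ is stable under all translations. As the action on $X$ is minimal, $E_0=X\times\R$.
\end{proof}

\begin{cor}\label{cor:harnack}
Let $I$ be a compact interval and $U\subset\Gb\times\R$ be an open set meeting $X\times\R$. There is $C>0$ such that
\begin{enumerate}
\item $\nu(X\times I)\leq C\nu(U)$ for every invariant measure $\nu$;
\item $\omega_t(\Gb\times I)\leq C\omega_t(U)$ for every large enough $t$.
\end{enumerate}
In particular, a non zero invariant measure has full support in $X\times\R$.
\end{cor}

\begin{proof}
By minimality and compactness, finitely many images of $U$ under $\Gamma$ cover $X\times I$. The part of $\Gb\times I$ that they miss is compact and contained in $\Gamma\times I$. It therefore involves finitely many elements of $\Gamma$, and $\omega_t$ vanishes on it for large $t$.
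\end{proof}

\subsection{Shadows}

Let $R$ be the maximum of $|\bar c(g,z)|$ over the generators $g$ and the points $z\in\Gb$. Then $|\ell(\gamma g)-\ell(\gamma)|\leq R$ for each generator $g$ and each $\gamma\in\Gamma$. Consider the space
\[
Z:=\{(y,x,s)\in\Gb\times X\times\R:\ y\neq x\},
\]
with the action $g(y,x,s):=(gy,gx,s+\bar c(g,y))$, and its compact subset
\[
K:=\{(y,x,s)\in Z:\ \dist(y,x)\geq\delta,\ 0\leq s\leq R\}.
\]
Note that
\begin{equation}\label{eq:orbit}
\gamma^{-1}(1,x,-t)=(\gamma^{-1},\gamma^{-1}x,\ell(\gamma)-t).
\end{equation}

\begin{lem}\label{lem:proper}
The action on $Z$ is proper, and $(1,x,-t)\in\Gamma K$ for all $x\in X$ and $t\geq0$.
\end{lem}

\begin{proof}
Suppose that $g_n\to\infty$ while $(y_n,x_n,s_n)$ and $g_n(y_n,x_n,s_n)$ stay in a compact subset of $Z$. Then $\bar c(g_n,y_n)$ is bounded, and so is $c(g_n,x_n)$ by \eqref{eq:gps}. Along a subsequence, one of $x_n$ and $y_n$ stays away from $g_n^{-1}$. By \eqref{eq:expand}, for $\ell$ or for $\bar\ell$, the corresponding cocycle tends to $+\infty$. This contradiction proves properness.

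Along a ray $(\gamma_n)$ from $1$ to $x$, the function $\ell$ starts at $0$, tends to $+\infty$ and has increments at most $R$. So $0\leq\ell(\gamma_n)-t\leq R$ for some $n$. By (H3) and \eqref{eq:orbit}, $\gamma_n^{-1}(1,x,-t)\in K$.
\end{proof}

Define the finite sets $S_t$ and the \emph{shadows} $O_\gamma$ by
\[
S_t:=\{\gamma\in\Gamma:\ t\leq\ell(\gamma)\leq t+R\},\qquad O_\gamma:=\{x\in X:\ \dist(\gamma^{-1},\gamma^{-1}x)\geq\delta\}.
\]
The point \eqref{eq:orbit} lies in $K$ exactly when $\gamma\in S_t$ and $x\in O_\gamma$. With $M:=\#\{g:gK\cap K\neq\emptyset\}$, Lemma \ref{lem:proper} gives
\begin{equation}\label{eq:cover}
1\leq\sum_{\gamma\in S_t}\mathbf 1_{O_\gamma}\leq M\qquad\text{on }X,\text{ for every }t\geq0 .
\end{equation}
By (H2), the largest diameter of a shadow $O_\gamma$ with $\gamma\in S_t$ tends to zero as $t\to\infty$.

\begin{prop}\label{prop:compare}
Let $\nu,\nu'$ be non zero invariant measures and $J$ be a non empty bounded open interval. If a Borel set $A\subset X$ satisfies $\nu'(A\times J)=0$, then $\nu(A\times J)=0$.
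\end{prop}

\begin{proof}
For $(y,r)\in\Gb\times[0,R]$ put
\[
P(y,r):=\{(x,s)\in X\times\R:\ \dist(y,x)\geq\delta,\ s+r-\gp(y,x)\in J\}.
\]
All these sets lie in $X\times I$ for one compact interval $I$. Given $(y,r)$, the choice of $\delta$ provides $(x,s)$ with $\dist(y,x)>\delta$ and $s+r-\gp(y,x)\in J$. These two conditions are open in $(y,r,x,s)$. By compactness of $\Gb\times[0,R]$, there is a finite family of non empty open subsets of $X\times\R$ such that each $P(y,r)$ contains one of them.

For $\gamma\in S_t$, formula \eqref{eq:c} gives
\[
\tau_t\gamma^{-1}(O_\gamma\times J)=P(\gamma^{-1},\ell(\gamma)-t).
\]
Apply Corollary \ref{cor:harnack} to the invariant measure $\nu_t:=(\tau_t)_*\nu$ and to the finite family. We obtain $C>0$, independent of $\nu$, $t$ and $\gamma\in S_t$, such that
\[
C^{-1}\nu_t(X\times I)\leq\nu(O_\gamma\times J)\leq\nu_t(X\times I).
\]
Consider the probability measure $\nu_J(A):=\nu(A\times J)/\nu(X\times J)$ on $X$. We have just seen that it gives the same mass, up to the factor $C$, to all the shadows $O_\gamma$ with $\gamma\in S_t$. By \eqref{eq:cover},
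\[
\frac1{C\,\#S_t}\leq\nu_J(O_\gamma)\leq\frac{CM}{\#S_t}\qquad(t\geq0,\ \gamma\in S_t).
\]
The same bounds hold for $\nu'_J$, so $\nu_J(O_\gamma)\leq C^2M\nu'_J(O_\gamma)$.

Now let $A\subset X$ be compact, and let $A_t$ be the union of the shadows $O_\gamma$, $\gamma\in S_t$, that meet $A$. Summing over these shadows and using \eqref{eq:cover} again, we get $\nu_J(A)\leq C^2M^2\nu'_J(A_t)$. Any neighbourhood of $A$ contains $A_t$ for large $t$, hence $\nu_J(A)\leq C^2M^2\nu'_J(A)$. By inner regularity this holds for all Borel sets.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
There are $h\in\R$ and a probability measure $\mu$ on $X$, of full support, such that the invariant measures are exactly the multiples of $\mu\otimes e^{hs}ds$. For every $g\in\Gamma$ and every continuous $\phi:X\to\R$,
\begin{equation}\label{eq:conformal}
\int\phi(g^{-1}x)\,d\mu(x)=\int\phi(x)e^{-hc(g,x)}\,d\mu(x).
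\end{equation}
\end{thm}

\begin{proof}
Fix a compactly supported continuous function $F\geq0$ on $\Gb\times\R$ which equals $1$ on $\Gb\times[0,R]$. For $t\geq0$ we have $\omega_t(F)\geq\#S_t\geq1$. By Corollary \ref{cor:harnack}, the measures $\omega_t/\omega_t(F)$ stay bounded on each compact set as $t\to\infty$. Any accumulation point is an invariant measure $\nu$ with $\nu(F)=1$.

Let $\nu'$ be another non zero invariant measure, scaled so that $\nu'(F)=1$, and put $\sigma:=\nu-\nu'$. We show that $\sigma$ has a sign. Choose a finite measure $\pi$ on $X$ whose null sets are the sets $A$ with $(\nu+\nu')(A\times\R)=0$. Disintegrate $\nu$ and $\nu'$ over $\pi$ into Radon measures $\nu_x$ and $\nu_x'$ on $\R$. Let $\theta\geq0$ be a compactly supported continuous function on $\R$ of integral one. The signed measure
\[
\sigma_\theta:=\int\theta(r)\,(\tau_r)_*\sigma\,dr
\]
is $\Gamma$-invariant, so its positive and negative parts are invariant measures. Its density with respect to $\pi\otimes ds$ is
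\[
v(x,s):=\int\theta(s-r)\,d(\nu_x-\nu_x')(r),
\]
which is continuous in $s$.

Suppose that the positive part is not zero. By continuity in $s$, there is an open interval $J$ with rational endpoints such that the set $A:=\{x:v(x,\cdot)>0\text{ on }\overline J\}$ has positive $\pi$-measure. The positive part of $\sigma_\theta$ charges $A\times J$ and the negative part does not. By Proposition \ref{prop:compare}, the negative part is zero.

Thus $\sigma_\theta\geq0$ or $\sigma_\theta\leq0$. Shrinking the support of $\theta$ to $\{0\}$, we conclude that $\sigma$ or $-\sigma$ is an invariant measure. Since $\sigma(F)=0$, it does not have full support, and so $\sigma=0$.

In particular $(\tau_r)_*\nu$ is a multiple of $\nu$. The factor is continuous and multiplicative in $r$, so it equals $e^{-hr}$ for some $h\in\R$. Then $e^{-hs}\nu$ is translation invariant, which means that $\nu$ is a multiple of $\mu\otimes e^{hs}ds$ for a probability measure $\mu$. This measure has full support because $\nu$ does. Finally, take a compactly supported continuous function $\chi$ on $\R$ with $\int\chi(s)e^{hs}ds=1$. The function $(x,s)\mapsto\phi(g^{-1}x)\chi(s)$ and its composition with $g$ have the same integral against $\mu\otimes e^{hs}ds$, and this is \eqref{eq:conformal}.
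\end{proof}

\section{Counting}\label{s:counting}

Let $h$ and $\mu$ be given by Theorem \ref{thm:unique}. Applying the same theorem to $\bar\ell$, we get a measure $\bar\nu=\bar\mu\otimes e^{\bar hs}ds$. In this section $\Gamma$ acts on $\Gb\times\R$ through the cocycle $\bar c$. For a continuous function $f\geq0$ on $\Gb$ put
\[
\Omega_t^f:=e^{-ht}\sum_{\gamma\in\Gamma}f(\gamma)\,\delta_{(\gamma^{-1},\ell(\gamma)-t)} .
\]
Note that $e^{ht}\Omega_t^1$ is the measure $\omega_t$ associated to $\bar\ell$.

\subsection{One test function}

\begin{lem}\label{lem:test}
There is a compactly supported continuous function $\Psi\geq0$ on $\Gb\times\R$, positive on $\Gb\times[0,R]$, such that $\Omega_t^f(\Psi)\to\mu(f)$ as $t\to\infty$ for every $f$.
\end{lem}

\begin{proof}
Take a compactly supported continuous function $\psi_0\geq0$ on $Z$ which equals $1$ on $K$. By properness, the invariant function $\sum_g\psi_0\circ g$ is continuous. Put
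\[
\psi:=\psi_0\Big/\max\Big(1,\sum_{g\in\Gamma}\psi_0\circ g\Big).
\]
Then $\psi>0$ on $K$, and $\sum_g\psi\circ g=1$ on $\Gamma K$. By Lemma \ref{lem:proper} and \eqref{eq:orbit},
\begin{equation}\label{eq:partition}
\sum_{\gamma\in\Gamma}\psi(\gamma^{-1},\gamma^{-1}x,\ell(\gamma)-t)=1\qquad(x\in X,\ t\geq0).
\end{equation}
Define
\[
\Psi(y,s):=e^{-hs}\int\psi(y,x,s)\,e^{h\gp(y,x)}\,d\mu(x).
\]
This function is continuous and compactly supported. It is positive on $\Gb\times[0,R]$, because $\mu$ has full support and $X$ has diameter larger than $2\delta$. By \eqref{eq:conformal} and \eqref{eq:c},
\begin{equation}\label{eq:term}
\int\psi(\gamma^{-1},\gamma^{-1}x,\ell(\gamma)-t)\,d\mu(x)=e^{-ht}\,\Psi(\gamma^{-1},\ell(\gamma)-t).
\end{equation}
Combining \eqref{eq:partition} and \eqref{eq:term},
\[
\Omega_t^f(\Psi)-\mu(f)=\int\sum_{\gamma\in\Gamma}\psi(\gamma^{-1},\gamma^{-1}x,\ell(\gamma)-t)\,\big(f(\gamma)-f(x)\big)\,d\mu(x).
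\]
In each non zero term, $\ell(\gamma)=t+O(1)$ and $\dist(\gamma^{-1},\gamma^{-1}x)$ is bounded below. By (H2), $f(\gamma)-f(x)$ tends to zero uniformly over these terms as $t\to\infty$. The weights add up to one, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{ss:proofB}

Since $\Omega_t^1(\Psi)$ is bounded, Corollary \ref{cor:harnack} for $\bar\ell$ shows that $\Omega_t^1$ stays bounded on each compact set as $t\to\infty$. The same is then true of $\Omega_t^f$, and all its accumulation points are carried by $X\times\R$.

These accumulation points are invariant. Indeed, let $F$ be compactly supported and continuous, and let $g\in\Gamma$. The change of variables $\gamma\mapsto\gamma g$ gives
\[
\Omega_t^f(F\circ g)-\Omega_t^f(F)=e^{-ht}\sum_{\gamma\in\Gamma}\big(f(\gamma g)-f(\gamma)\big)F(\gamma^{-1},\ell(\gamma)-t).
\]
This tends to zero, by (H2) and because $\Omega_t^1(|F|)$ is bounded.

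By Theorem \ref{thm:unique} every accumulation point is a multiple of $\bar\nu$, and Lemma \ref{lem:test} determines the factor. Therefore
\begin{equation}\label{eq:local}
\Omega_t^f\longrightarrow\frac{\mu(f)}{\bar\nu(\Psi)}\,\bar\nu\qquad\text{as }t\to\infty .
\end{equation}
Passing to the limit in $\Omega_{t+r}^1=e^{-hr}(\tau_{-r})_*\Omega_t^1$ gives $\bar\nu=e^{(\bar h-h)r}\bar\nu$, so $\bar h=h$.

Let $\bar f$ be another continuous function on $\Gb$. As $\bar\nu$ does not charge $\Gb\times\{-1,0\}$, we deduce from \eqref{eq:local} that
\[
n(t):=e^{-ht}\sum_{t-1<\ell(\gamma)\leq t}\bar f(\gamma^{-1})f(\gamma)\longrightarrow\frac{\bar\mu(\bar f)\mu(f)}{\bar\nu(\Psi)}\int_{-1}^0e^{hs}ds .
\]
If we had $h\leq0$, the case $f=\bar f=1$ would give $\#\{\gamma:\ell(\gamma)\leq t\}=O(t)$. This is impossible, since $\ell(\gamma)\leq R|\gamma|$ and $\Gamma$ has exponential growth. So $h>0$.

The function $n$ is bounded on $\R$, because it is locally bounded, vanishes near $-\infty$ and converges at $+\infty$. By dominated convergence,
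\[
e^{-ht}\sum_{\ell(\gamma)\leq t}\bar f(\gamma^{-1})f(\gamma)=\sum_{k\geq0}e^{-hk}n(t-k)\longrightarrow\frac{\bar\mu(\bar f)\mu(f)}{h\,\bar\nu(\Psi)} .
\]
The functions $\bar f\otimes f$ span a dense subspace of $C(\Gb\times\Gb)$, and the total masses are bounded. The theorem follows with $\mm:=h\,\bar\nu(\Psi)$. \qed

\subsection{The exponent}\label{ss:entropy}

The counting asymptotic is now proved, and it only remains to recognize $h$ as an entropy.

\begin{prop}\label{prop:entropy}
One has
\[
h=\lim_{t\to\infty}\frac1t\log\#\{[\gamma]:\ \per(\gamma)\leq t\},
\]
where $[\gamma]$ runs over the conjugacy classes of $\Gamma$.
\end{prop}

\begin{proof}
Let $\Gamma_\varepsilon$ be the set of elements of infinite order with $\dist(\gamma_-,\gamma_+)\geq\varepsilon$. We use three more classical facts \cite{GdlH,Tuk}.
\begin{itemize}
\item For small $\varepsilon$, the set $\Gamma_\varepsilon$ meets all conjugacy classes except the finitely many classes of torsion elements.
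\item For each $\varepsilon>0$, only finitely many torsion elements satisfy $\dist(\gamma^{-1},\gamma)\geq\varepsilon$.
\item One has $\dist(\gamma^{\pm1},\gamma_\pm)\to0$ as $\gamma\to\infty$ among elements of infinite order.
\end{itemize}
Fix a small $\varepsilon<\delta$. By \eqref{eq:expand}, $\per(\gamma)=c(\gamma,\gamma_+)=\ell(\gamma)+O(1)$ on $\Gamma_\varepsilon$. The open set $\{\dist>2\varepsilon\}$ has positive measure for $\bar\mu\otimes\mu$. So by Theorem \ref{thm:B}, for large $t$ the number of $\gamma\in\Gamma_\varepsilon$ with $\per(\gamma)\leq t$ lies between two positive multiples of $e^{ht}$. It is thus enough to show that each $\gamma\in\Gamma_\varepsilon$ has $O(\per(\gamma)+1)$ conjugates in $\Gamma_\varepsilon$.

Let $K':=\{(y,x,s)\in Z:\dist(y,x)\geq\varepsilon,\ 0\leq s\leq1\}$. The element $\gamma$ acts on the line $\{(\gamma_-,\gamma_+)\}\times\R\subset Z$ as the translation by $\bar c(\gamma,\gamma_-)=-\per(\gamma)$. If $g\gamma g^{-1}\in\Gamma_\varepsilon$, then $g$ sends a unit segment of this line into $K'$. Replacing $g$ by some $g\gamma^k$ does not change the conjugate, and lets us assume that the segment starts in $[0,\per(\gamma)]$. The segment then contains a point $(\gamma_-,\gamma_+,i)$ with $i$ an integer in $[0,\per(\gamma)+1]$. By properness, each such point is sent into $K'$ by a uniformly bounded number of elements $g$.
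\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{ss:proofA}

Let $\La^+$ be the chamber of Section \ref{s:linear}, which does not depend on $\varphi$. By Proposition \ref{prop:length}, Theorem \ref{thm:B} applies to the function $\ell$ of \eqref{eq:ell}. Taking total masses,
\[
\mm e^{-ht}\,\#\{\gamma\in\Gamma:\ell(\gamma)\leq t\}\longrightarrow1 .
\]
By Proposition \ref{prop:bo}, all but finitely many $\gamma$ satisfy $\rho\gamma\in\Bo$ and $\varphi(b^o(\rho\gamma))=\ell(\gamma)$. The two counting functions therefore differ by a bounded amount. Since $\per(\gamma)=\varphi(\lambda(\rho\gamma))$, Proposition \ref{prop:entropy} shows that $h$ is the $\varphi$-entropy of $\rho$. \qed

\begin{rem}
The argument also gives the finer information of \cite[Section 8]{Car}. By \eqref{eq:Q}, the cocycle $c$ on $X$ and the function $-\gp$ on pairs of distinct points of $X$ are the $(\varphi,o)$-Busemann cocycle and the Gromov product defined there. By \eqref{eq:conformal}, $\mu$ and $\bar\mu$ are the corresponding Patterson--Sullivan measures. In the proof of Proposition \ref{prop:bo}, the space $\mathrm{span}(v_1,\dots,v_j)$ tends to $\xi^{d-j}(y)^\perp$. Taking orthogonals, the repelling flag $S^o(\rho\gamma)$ of $(\rho\gamma)^*\rho\gamma$ tends to $\xi(y)$ when $\gamma^{-1}\to y$. Theorem \ref{thm:B} then shows that the pairs $(S^o(\rho\gamma),S^o(\rho\gamma^{-1}))$ equidistribute towards $\xi_*\bar\mu\otimes\xi_*\mu$.
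\end{rem}

\end{document}
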